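# A short proof of global solvability for the hard-sphere Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi (2024) constructed global-in-time solutions, near equilibrium, of the functional Hamilton–Jacobi equation of a dilute hard-sphere gas. We give a short proof of both main theorems of that paper. It consists of one linear estimate, obtained from a Liouville theorem, one contraction, and one duality identity. Only textbook analysis is assumed; in particular, the decay of the linearized Boltzmann flow is proved rather than quoted. The regularity hypotheses of the original theorems are not needed.

## 1. The theorem

### Setting

Fix $d\ge3$ and $\alpha<1/2$. On $\mathbb T^d\times\mathbb R^d$, with $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, put
$$M=(2\pi)^{-d/2}e^{-|v|^2/2},\qquad B=e^{-(1/4+\alpha/2)|v|^2},\qquad G=M/B=(2\pi)^{-d/2}e^{-\kappa|v|^2},$$
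where $\kappa=1/4-\alpha/2>0$. Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\langle f_1,f_2\rangle=\int f_1f_2\,dx\,dv$. Let $X_\beta$ be the space of Borel functions with
$$\|f\|_\beta=\sup_{x,v}(1+|v|)^\beta|f(x,v)|<\infty.$$
Let $\Pi$ be the $L^2_{x,v}$-orthogonal projection onto $\mathcal K=\operatorname{span}\{G,v_1G,\dots,v_dG,|v|^2G\}$. Its integral formula makes it bounded from $X_0$ to every $X_\beta$.

Let $S_sf(x,v)=f(x-sv,v)$ and $D=\partial_s+v\cdot\nabla_x$. Equations are meant in the mild sense: $Df=F$ says that each function $s\mapsto f(s,x+sv,v)$ is absolutely continuous, with derivative $F(s,x+sv,v)$. We work with everywhere-defined functions. The operations below respect null sets, so the results also hold with essential suprema.

For $\omega\in\mathbb S^{d-1}$ put
$$b=((v_*-v)\cdot\omega)_+,\qquad v'=v+b\omega,\qquad v_*'=v_*-b\omega,\qquad d\mu=b\,d\omega\,dv_*\,dv\,dx.$$
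As usual, $f_*,f',f_*'$ are the values of $f$ at $v_*,v',v_*'$. Define
$$[f_1,f_2]=\tfrac12\big(f_1'f_{2*}'+f_2'f_{1*}'-f_1f_{2*}-f_2f_{1*}\big),\qquad Q_\eta(f_1,f_2)=\int b\,\eta_*[f_1,f_2]\,d\omega\,dv_*,$$
$$\mathcal H(\rho,p)=\tfrac12\int\rho\rho_*\big(e^{p'+p_*'-p-p_*}-1\big)\,d\mu .$$

The data are a probability density $f^0(x,v)$ and a function $g(s,x,v)$, $s\ge0$, with $Dg=\phi$. The mild Hamilton–Jacobi equation is
$$I(t,g)=\int(e^{g(0)}-1)f^0\,dx\,dv+\int_0^t\mathcal H\Big(\frac{\partial I(s,g)}{\partial g(s)},g(s)\Big)ds.\tag{1}$$
As in [Q, §7], the derivative in the terminal value of $g$ is taken at fixed $\phi$.

Put $\psi_0=f^0/B$ and $\gamma(s)=Be^{g(s)}$, so that $D\gamma=\phi\gamma$. The coupled Boltzmann system on $[0,t]$ is
$$\begin{aligned}D\psi&=Q_\eta(\psi,\psi)-\phi\psi,&\psi(0)&=\psi_0,\\-D\eta&=Q_\psi(\eta,\eta)-\phi\eta,&\eta(t)&=\xi .\end{aligned}\tag{2}$$
Given a solution with $\xi=\gamma(t)$ and $\eta>0$, set $\rho=\psi\eta$, $p=\log(\eta/B)$ and
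$$I(t,g)=\int(e^{p(0)}-1)f^0\,dx\,dv+\int_0^t\Big(\langle\rho,D(p-g)\rangle+\mathcal H(\rho,p)\Big)ds.\tag{3}$$

We consider two sets of hypotheses, required for all $s\ge0$. Each comes with a pair of weights on $[0,t]$.

**(A)** $\phi=0$, and both $\psi_0-G$ and $\gamma(s)-G$ lie in $\ker\Pi$ and have $X_\beta$-norm at most $c$. Here $m_+(s)=(1+s)^{-\sigma}$ and $m_-(s)=(1+t-s)^{-\sigma}$, and we put $\ell=0$.

**(B)** $\|\psi_0-G\|_\beta\le c$, $\|\gamma(s)-G\|_\beta\le ce^{-\sigma s}$, and $|\phi(s,x,v)|\le\ell(s)$ with $\sup\ell+\int_0^\infty\ell\le c$. Here $m_+(s)=1$ and $m_-(s)=e^{-\sigma s}$.

In both cases let
$$|(u,w)|_t=\sup_{0\le s\le t}\max\Big(\frac{\|u(s)\|_\beta}{m_+(s)},\frac{\|w(s)\|_\beta}{m_-(s)}\Big).$$

**Theorem.** *Let $\beta>(d+1)/2$ and $\sigma>1$. There are $a,c,C>0$, depending only on $d,\alpha,\beta,\sigma$, such that under (A) or (B) the following hold for every $t\ge0$.*

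1. *System (2) with $\xi=\gamma(t)$ has a unique solution with $|(\psi-G,\eta-G)|_t<a$. It satisfies $\psi\ge0$ and $\eta>0$.*
2. *The functional (3) is well defined and solves (1).*
3. *We have $|I(t,g)|\le C$. The functional $I_\infty(\hat g)=\int Me^{\hat g}\,dx\,dv-1$ is a stationary solution, and under (A)*
$$|I(t,g)-I_\infty(g(t))|\le C(1+t)^{-\sigma}.$$

### Previous work and what is new

Bodineau, Gallagher, Saint-Raymond and Simonella [BGSS] introduced (1)–(3) and treated short times. The global result is due to Qi [Q]: case (A) gives Theorem 2.1 there, and case (B) gives Theorem 2.2. I know of no other proof. The contribution of this note is the following simplification.

| In [Q] | Here |
|---|---|
| A quoted $L^2$ decay theorem, a semigroup splitting and an iterated bootstrap (§4, Appendix A) | A Liouville argument directly in $X_\beta$ |
| Twelve convolution estimates and two fixed-point arguments (§§5–6) | Two scalar inequalities and one contraction |
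| Lipschitz regularity of the solution in $s$ and $t$, then separate variations in $t$ and $g$ (§7) | One duality identity, which gives both derivatives |
| A term-by-term analysis of the functional (§8) | One inequality |

The proof also gives a little more. It drops the regularity assumptions on $f^0$ and $g$ in (H3) and (H6) of [Q]. It needs small data only in $X_\beta$, not in $X_{\beta+1}$. It proves that $\eta>0$, and it accounts for the source $\phi G$, which is omitted in [Q, Lemma 6.4].

The symmetrization by $B$, the weights, and the use of $\Pi Q_G=0$ are taken from [Q], where formulas (6) and (12) also appear in essentially the same form. Lemma 2 is a form of Grad's estimate [Gr], and Lemma 3 is classical. Linear decay on the torus is due to Ukai [U]. Our proof of it combines Vidav's change of variables [V] with compactness arguments in the spirit of Guo [Gu] and of LaSalle's invariance principle.

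**The range of $\beta$.** The theorems of [Q] are stated for $\beta>4$, but their proof needs $\beta>d+1$; see the last integral in the proof of [Q, Lemma 5.1]. Our range contains that one, and contains every $\beta>4$ when $d\le7$. It is exactly the range in which $Q$ is defined on the solution class, because the loss term contains $\int|v-v_*|\psi_*\eta_*\,dv_*$.

If $(d-1)/2<\beta\le(d+1)/2$, our theorem with exponent $\beta+1$ still gives all the conclusions of [Q], with uniqueness understood in $X_{\beta+1}$. For $\beta\le(d-1)/2$ we claim nothing, and some such restriction is necessary. Indeed, take $\alpha=0$ and $\psi_0=\gamma=G+\varepsilon(\langle v\rangle^{-\beta-1}-\chi(v))$, with $\chi\in C_c$ chosen to make the perturbation orthogonal to $\mathcal K$. For small $\varepsilon>0$ these data satisfy (H1)–(H3) of [Q]. Yet their loss term is infinite, and $I(0,g)=\infty$ if $2\beta+2\le d$.

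Below, $C$ denotes constants depending only on $d,\alpha,\beta,\sigma$.

## 2. The collision operator

**Lemma 1.** *We have $\|Q_\eta(f_1,f_2)\|_{\beta-1}\le C\|\eta\|_\beta\|f_1\|_\beta\|f_2\|_\beta$. The same bound holds for each of the four terms of $Q$.*

*Proof.* For the loss terms, use $b\le\langle v\rangle\langle v_*\rangle$ and $2\beta-1>d$. For the gain terms we must show that
$$\int b\,\langle v_*\rangle^{-\beta}\langle v'\rangle^{-\beta}\langle v_*'\rangle^{-\beta}\,dv_*\,d\omega\le C\langle v\rangle^{1-\beta}.$$
Fix $\omega$ and write $v=r\omega+\bar v$, $v_*=r_*\omega+\bar v_*$ with $\bar v,\bar v_*\perp\omega$. Then $b\le\langle v\rangle\langle r_*\rangle$, and $v'=r_*\omega+\bar v$ where $b>0$. Since $\beta>2$,
$$\int_{\mathbb R}\langle r_*\rangle\langle r_*\omega+q\rangle^{-\beta}dr_*\le C\langle q\rangle^{2-\beta}\qquad(q\perp\omega).$$
By conservation of energy, $\sqrt2\max(\langle v'\rangle,\langle v_*'\rangle)\ge\max(\langle v\rangle,\langle v_*\rangle)$.

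Where $|v'|\ge|v_*'|$, the integrand is at most $C\langle v\rangle^{1-\beta}\langle r_*\rangle\langle v_*\rangle^{-\beta}\langle\bar v_*\rangle^{-\beta}$. Integration in $r_*$ leaves $C\langle v\rangle^{1-\beta}\langle\bar v_*\rangle^{2-2\beta}$, which is integrable over $\bar v_*\in\mathbb R^{d-1}$.

Elsewhere, with $\theta=\min(\beta,d)-2$, the integrand is at most $C\langle v\rangle^{1-\beta+\theta}\langle r_*\rangle\langle v'\rangle^{-\beta}\langle\bar v_*\rangle^{-\beta-\theta}$. Since $\beta+\theta>d-1$, integration in $v_*$ gives at most
$$C\langle v\rangle^{1-\beta+\theta}\langle\bar v\rangle^{-\theta}\le C\langle v\rangle^{1-\beta}(\sin\angle(v,\omega))^{-\theta}.$$
This is integrable in $\omega$, because $\theta\le d-2$. ∎

The measure $\mu$ is invariant under $(v,v_*,\omega)\mapsto(v_*,v,-\omega)$ and $(v,v_*,\omega)\mapsto(v',v_*',-\omega)$. Hence, for functions in $X_\beta$,
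$$\langle\zeta,Q_\eta(f_1,f_2)\rangle=-\tfrac12\int[\zeta,\eta][f_1,f_2]\,d\mu,\tag{4}$$
and the integrals converge absolutely by Lemma 1. Note that $[G,\zeta]=0$ for $\zeta\in\mathcal K$. With $Lu=2Q_G(G,u)$, this and (4) give
$$\Pi Q_G(f_1,f_2)=0,\qquad\langle u,Lu\rangle=-\int[G,u]^2\,d\mu .\tag{5}$$

Define a continuous polynomial on $X_\beta\times X_\beta$ by
$$H(\psi,\eta)=-\tfrac14\int[\psi,\psi][\eta,\eta]\,d\mu .\tag{6}$$
By (4), its partial gradients satisfy
$$H_\eta=Q_\eta(\psi,\psi),\qquad H_\psi=Q_\psi(\eta,\eta),\qquad\langle\eta,H_\eta\rangle=\langle\psi,H_\psi\rangle=2H.\tag{7}$$
Since $B'B_*'=BB_*$, we also have $\mathcal H(\psi\eta,\log(\eta/B))=H(\psi,\eta)$ when $\eta>0$.

If $f_1,f_2$ are bounded in $X_\beta$ and $Df_1,Df_2$ are bounded in $X_{\beta-1}$, the product rule along characteristics and Fubini's theorem give
$$\langle f_1,f_2\rangle\Big|_{s_0}^{s_1}=\int_{s_0}^{s_1}\big(\langle Df_1,f_2\rangle+\langle f_1,Df_2\rangle\big)\,ds.\tag{8}$$

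Finally, write $L=K-\nu$, where
$$\nu(v)=\int b\,G_*^2\,d\omega\,dv_*\asymp\langle v\rangle,\qquad Ku=\int b\,G_*(G_*'u'+G'u_*'-Gu_*)\,d\omega\,dv_*.$$

**Lemma 2.** *Each of the three terms of $K$ is an integral operator in $v$, bounded on $X_\beta$. If functions $u_n(v)$ are bounded in $X_\beta$ and tend to $0$ pointwise, then $\|Ku_n\|_\beta\to0$.*

*Proof.* Use Carleman's coordinates $v'=v+y$, $v_*'=v+z$, $v_*=v+y+z$, with $y\perp z$. Polar coordinates for $y=b\omega$ give $b\,d\omega\,dv_*=|y|^{3-d}\delta(y\cdot z)\,dy\,dz$. Put $E(z)=G(v+z)G(v+y+z)$. After exchanging $y$ and $z$ in the second term, the three kernels at $(v,v+y)$ are
$$|y|^{2-d}\int_{y^\perp}E(z)\,dz,\qquad|y|^{-1}\int_{y^\perp}|z|^{3-d}E(z)\,dz,\qquad-C|y|E(0).$$
Let $r=v\cdot y/|y|$, and let $\bar v$ be the projection of $v$ onto $y^\perp$. Then
$$E(z)=Ce^{-\kappa(r^2+(r+|y|)^2)}e^{-2\kappa|\bar v+z|^2}\le Ce^{-\kappa(r^2+|y|^2)/3}e^{-2\kappa|\bar v+z|^2}.$$
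Also $\int_{y^\perp}(1+|z|^{3-d})e^{-2\kappa|\bar v+z|^2}dz\le C$ and $\langle v\rangle\le2\langle y\rangle\langle v+y\rangle$. So each term $K_j$ satisfies
$$\langle v\rangle^\beta|K_ju(v)|\le\int\Lambda(y)\,e^{-\kappa r^2/3}\,\langle v+y\rangle^\beta|u(v+y)|\,dy$$
for a fixed radial $\Lambda\in L^1(\mathbb R^d)$. This proves boundedness.

The integral $\int\Lambda e^{-\kappa r^2/3}dy$ depends only on $|v|$, and tends to $0$ as $|v|\to\infty$ by dominated convergence. It therefore suffices to show that $K_ju_n\to0$ uniformly on bounded sets. This follows by approximating $\Lambda$ in $L^1$ by bounded, compactly supported functions, since $u_n\to0$ in $L^1_{\rm loc}$. ∎

**Lemma 3.** *If $u(v)$ is bounded and $[G,u]=0$ almost everywhere, then $u$ agrees almost everywhere with an element of $\mathcal K$.*

*Proof.* The function $\chi=u/G$ satisfies $\chi(v+y)+\chi(v+z)=\chi(v)+\chi(v+y+z)$ for almost all $v$ and $y\perp z$. Mollification preserves this identity, and $\mathcal K$ is finite-dimensional, so we may assume that $\chi$ is smooth. Then $\nabla^2\chi(y,z)=0$ whenever $y\perp z$, so $\nabla^2\chi=\theta(v)\,\mathrm{Id}$. For $j\ne i$ we get $\partial_i\theta=\partial_j(\partial_i\partial_j\chi)=0$. Thus $\theta$ is constant. ∎

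## 3. The linear estimate

**Proposition 4.** *There is $\lambda>0$ with the following property. Let $u_0\in X_\beta$, and let $F$ be bounded in $X_{\beta-1}$ on $[0,t]$. Then the problem $Du=Lu+F$, $u(0)=u_0$, has a unique solution bounded in $X_\beta$, and*
$$\|u(s)\|_\beta\le C\Big(e^{-\lambda s}\|u_0\|_\beta+\sup_{r\le s}e^{-\lambda(s-r)}\|F(r)\|_{\beta-1}+\|\Pi u_0\|_\beta+\int_0^s\|\Pi F(r)\|_\beta\,dr\Big).\tag{9}$$

*Proof.* The problem is equivalent to the Volterra equation
$$u(s)=e^{-\nu s}S_su_0+\int_0^se^{-\nu(s-r)}S_{s-r}(Ku+F)(r)\,dr.$$
The time integral gains a factor $1/\nu$, and $K$ is bounded. So Picard iteration gives existence and uniqueness.

For the estimate, we first consider functions on the time interval $(-\infty,0]$. In Steps 1–3, norms include the supremum over time. We claim that every $u$ with $\|u\|_\beta<\infty$ and $Du=Lu+F$ satisfies
$$\|u\|_\beta\le C\big(\|F\|_{\beta-1}+\|\Pi u\|_\beta\big).\tag{10}$$
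For such $u$ the equation is equivalent to $u=TKu+TF$, where
$$TF(s)=\int_0^\infty e^{-\nu\tau}S_\tau F(s-\tau)\,d\tau,\qquad\|TF\|_\beta\le C\|F\|_{\beta-1}.$$

*Step 1: compactness.* If $k$ is the kernel of $K$, then
$$KTKu(s,x,v)=\int_0^\infty\!\!\iint k(v,v_1)e^{-\nu(v_1)\tau}k(v_1,v_2)\,u(s-\tau,x-\tau v_1,v_2)\,dv_2\,dv_1\,d\tau .$$
Fix $(s,x,v)$, regard $u$ as periodic in space, and substitute $x_1=x-\tau v_1$ for $v_1$. The right side becomes the integral of the bounded function $\langle v_2\rangle^\beta u(s-\tau,x_1,v_2)$ against a fixed $L^1$ function of $(\tau,x_1,v_2)$. This has two consequences.

- If $u=0$ almost everywhere, then $TKTKu=0$ everywhere.
- If $\|u_n\|_\beta\le1$ and $\|u_n-TKu_n\|_\beta\to0$, then a subsequence converges at every point to a solution of $u=TKu$.

For the second, choose a subsequence along which $\langle v\rangle^\beta u_n$ converges weak-$*$ in $L^\infty$. Then $KTKu_n$ converges at every point. By dominated convergence so does $u_n=TKTKu_n+o(1)$, and the limit satisfies $u=TKu$.

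*Step 2: a Liouville theorem.* We show that
$$\mathcal S=\{u:\ \|u\|_\beta\le1,\ u=TKu,\ \Pi u=0\}$$
contains only $0$. By Step 1 and dominated convergence, some $u\in\mathcal S$ maximizes $\|u(0)\|_{L^2}$. Its translates $u(\cdot+s)$, $s\le0$, also lie in $\mathcal S$. So by (8) and (5),
$$0\le\|u(0)\|_{L^2}^2-\|u(s)\|_{L^2}^2=-2\int_s^0\!\!\int[G,u]^2\,d\mu\,dr .$$
Thus $[G,u]=0$ almost everywhere. It follows that $Lu=0$ and $u(s)=S_su(0)$ almost everywhere. By Lemma 3, $u(s,x,\cdot)\in\mathcal K$ for almost all $(s,x)$.

The spatial Fourier coefficients $\hat u(s,n,v)=e^{-2\pi is\,n\cdot v}\hat u(0,n,v)$ therefore lie in $\mathcal K+i\mathcal K$ for almost all $s$. For $n\ne0$ they must vanish, since $e^{2\pi i(s_1-s_2)n\cdot v}$ is not a rational function of $v$ when $s_1\ne s_2$. For $n=0$ they vanish because $\Pi u=0$. So the maximum is zero. By translation invariance, every element of $\mathcal S$ vanishes almost everywhere, and hence everywhere by Step 1.

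*Step 3: proof of (10).* If (10) fails, there are solutions with $\|u_n\|_\beta=1$ and $\|F_n\|_{\beta-1}+\|\Pi u_n\|_\beta\to0$. Then $\|u_n-TKu_n\|_\beta\to0$, so $\|Ku_n\|_\beta>\delta$ for some $\delta>0$ and all large $n$. After translating in $(s,x)$, we have $\|u_n\|_\beta\le1$ and $\|Ku_n(0,0,\cdot)\|_\beta>\delta$. By Steps 1 and 2, a subsequence tends to $0$ at every point. This contradicts Lemma 2.

*Step 4: proof of (9).* Return to the initial value problem and fix $s$. Put $\tilde u(r)=e^{\lambda r}u(r)$ for $0\le r\le s$, and $\tilde u(r)=S_ru_0$ for $r<0$. Then $(D-L)\tilde u$ equals $e^{\lambda r}F+\lambda\tilde u$ for $r>0$, and $-LS_ru_0$ for $r<0$. Apply (10) on $(-\infty,s]$, with $\lambda$ small enough to absorb the term $\lambda\tilde u$. This gives
$$e^{\lambda s}\|u(s)\|_\beta\le C\|u_0\|_\beta+C\sup_{0\le r\le s}e^{\lambda r}\big(\|F(r)\|_{\beta-1}+\|\Pi u(r)\|_\beta\big).$$
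Finally, $\Pi u(r)=\Pi u_0+\int_0^r\Pi F$ by (8) and (5). ∎

The reflection $(s,x)\mapsto(t-s,-x)$ turns $D$ into $-D$. So Proposition 4 also applies, backward in time, to $-Dw=Lw+F$ with $w(t)$ given.

## 4. The coupled system

Write $\psi=G+u$, $\eta=G+w$ and $Z=(u,w)$. Since $[G,G]=0$,
$$Q_\eta(\psi,\psi)=Lu+N(u,w),\qquad N(u,w)=Q_G(u,u)+Q_w(2G+u,u).$$
Thus (2) is equivalent to $Z=Z^\xi+\Phi(Z)$. Here $Z^\xi=(u^0,w^0)$ solves
$$Du^0=Lu^0-\phi G,\quad u^0(0)=\psi_0-G;\qquad-Dw^0=Lw^0-\phi G,\quad w^0(t)=\xi-G.$$
The pair $\Phi(Z)$ solves the same two linear problems with zero data, and with $-\phi G$ replaced by $N(u,w)-\phi u$ and $N(w,u)-\phi w$ respectively.

**The weights.** In both cases, for $0\le s\le t$,
$$\begin{aligned}\sup_{0\le r\le s}e^{-\lambda(s-r)}m_+(r)+\int_0^sm_+\,(m_-+\ell/c)\,dr&\le Cm_+(s),\\\sup_{s\le r\le t}e^{-\lambda(r-s)}m_-(r)+\int_s^tm_-\,(m_++\ell/c)\,dr&\le Cm_-(s).\end{aligned}\tag{11}$$
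In case (B) this is immediate. In case (A), use $1+s\le(1+r)(1+s-r)$ and the bound $\int_0^tm_+m_-\le C(1+t)^{-\sigma}$, obtained by splitting the integral at $t/2$.

**The contraction.** Let $c\le a\le1$, let $|Z|_t,|\tilde Z|_t\le a$, and put $\delta=|Z-\tilde Z|_t$. The forward sources differ by
$$F=Q_G(u+\tilde u,u-\tilde u)+Q_{w-\tilde w}(2G+u,u)+Q_{\tilde w}(2G+u+\tilde u,u-\tilde u)-\phi(u-\tilde u).$$
By (5), $\Pi$ annihilates the first term. So Lemma 1 gives, at each time,
$$\|F\|_{\beta-1}\le Ca\delta\,m_+,\qquad\|\Pi F\|_\beta\le Ca\delta\,m_+(m_-+\ell/c).$$
The backward sources obey the same bounds with $m_+$ and $m_-$ exchanged. By (9) and (11),
$$|\Phi(Z)-\Phi(\tilde Z)|_t\le Ca\,|Z-\tilde Z|_t .$$
We take $a$ so small that $Ca\le1/2$. Note that $\Phi(0)=0$.

**The data.** We have $|Z^{\gamma(t)}|_t\le C_0c$, with $C_0\ge1$ independent of $t,a,c$. This follows directly from (9), except for $w^0$ in case (B). There, the function $y=w^0-(\gamma-G)$ satisfies
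$$-Dy=Ly+(L+\phi)(\gamma-G),\qquad y(t)=0,$$
because $D\gamma=\phi\gamma$. The source has $X_{\beta-1}$-norm at most $Cce^{-\sigma s}$. So (9) gives $\|y(s)\|_\beta\le Cce^{-\sigma s}$, as required.

Take $c<a/(6C_0)$, and set
$$\mathcal O_t=\{\xi\in X_\beta:\ |Z^\xi|_t<a/2\}.$$
This set is bounded and contains $\gamma(t)$. It is open and convex, since $\xi\mapsto Z^\xi$ is affine and continuous. For each $\xi\in\mathcal O_t$, the contraction principle gives a unique solution of (2) with $|Z|_t\le a$, and in fact $|Z|_t\le2|Z^\xi|_t<a$. These solutions have the following four properties.

**(P1)** *For fixed $t$, the solution is Lipschitz in $\xi\in\mathcal O_t$.* Indeed, $|Z-\tilde Z|_t\le2|Z^\xi-Z^{\tilde\xi}|_t$.

**(P2)** *If $\xi_n,\xi\in\mathcal O_t$ and $\xi_n\to\xi$ pointwise, then the solutions converge pointwise.* By dominated convergence, each step of the linear and nonlinear Picard iterations preserves bounded pointwise convergence. Both iterations converge uniformly in $n$.

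**(P3)** *Let $(\psi,\eta)$ be the solution on $[0,t+h]$ with terminal datum $\gamma(t+h)$. Then $\eta(t)\in\mathcal O_t$, and the restriction to $[0,t]$ is the corresponding solution.* At fixed $s$, the weights do not increase with the terminal time. So the restriction has $|Z|_t\le2C_0c$, and
$$|Z^{\eta(t)}|_t=|Z-\Phi(Z)|_t\le3C_0c<a/2.$$

**(P4)** *If $a$ was chosen small enough and $\xi>0$, then $\psi\ge0$ and $\eta>0$.* The map $w\mapsto|G+w|-G$ fixes $0$ and is pointwise $1$-Lipschitz. So the same contraction solves (2) with $Q_{|\eta|}$ and $Q_{|\psi|}$ in place of $Q_\eta$ and $Q_\psi$. By uniqueness, it suffices to prove positivity for this modified solution. It satisfies
$$D\psi+R\psi=\int b\,|\eta_*|\psi'\psi_*'\,d\omega\,dv_*,\qquad R=\phi+\int b\,|\eta_*|\psi_*\,d\omega\,dv_*,$$
with $|R-\nu|\le Ca\nu\le\nu/2$.

Let $n(s)=\sup_{r\le s}\|\min(\psi(r),0)\|_\beta$. Since $|\psi|,|\eta|\le G+a\langle v\rangle^{-\beta}$, the gain term is at least $-Cn(s)(1+a\nu)\langle v\rangle^{-\beta}$. Here we use Lemma 2 for the terms with two factors $G$, and Lemma 1 for the others. As $\psi_0\ge0$, integration along characteristics gives
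$$n(s)\le C\int_0^sn(r)\,dr+Ca\,n(s).$$
For $Ca\le1/2$, Gronwall's lemma gives $n=0$. In the same way $\eta\ge0$. The backward gain term is then nonnegative, so $\eta(s)\ge e^{-2\nu(t-s)}S_{s-t}\xi>0$.

This proves part 1 of the theorem.

## 5. The Hamilton–Jacobi equation

For $\xi\in\mathcal O_t$, with solution $(\psi,\eta)$, define
$$J_t(\xi)=\langle\psi_0,\eta(0)\rangle-1-\int_0^tH(\psi,\eta)\,ds.\tag{12}$$
In (3) we have $\rho\,D(p-g)=\psi(D\eta-\phi\eta)=-\psi H_\psi$, whose integral is $-2H$ by (7). Thus the integrals in (3) converge absolutely, and
$$I(t,g)=J_t(\gamma(t)).$$

### The derivative in the terminal datum

**Lemma 5.** *The function $J_t$ is Fréchet differentiable on $\mathcal O_t$, with derivative $\langle\psi(t),\cdot\,\rangle$.*

*Proof.* Mark a second datum and its solution by tildes. Write $\delta\eta=\tilde\eta-\eta$, and similarly for other differences. Put $\varepsilon=\|\delta\xi\|_\beta$. Apply (8) to $\psi$ and $\delta\eta$. The terms containing $\phi$ cancel, and by (7) the integrand is
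$$\langle H_\eta,\delta\eta\rangle-\langle\psi,\tilde H_\psi-H_\psi\rangle=\langle H_\eta,\delta\eta\rangle+\langle\tilde H_\psi,\delta\psi\rangle-2\,\delta H.$$
By (P1) and Taylor's formula for the polynomial $H$, this equals $-\delta H+O(\varepsilon^2)$, with a constant that may depend on $t$. Hence
$$\langle\psi(t),\delta\xi\rangle=\langle\psi_0,\delta\eta(0)\rangle-\int_0^t\delta H\,ds+O(\varepsilon^2)=\delta J_t+O(\varepsilon^2).\qquad∎$$

A small bounded variation of $g(t)$ keeps $\xi=Be^{g(t)}$ in the open set $\mathcal O_t$, even if it breaks the orthogonality condition in (A). The chain rule therefore gives
$$\frac{\partial I(t,g)}{\partial g(t)}=\psi(t)\gamma(t),\qquad\mathcal H\Big(\frac{\partial I(t,g)}{\partial g(t)},g(t)\Big)=H(\psi(t),\gamma(t)).\tag{13}$$

### The derivative in time

By (P3), increasing the terminal time amounts to changing the terminal datum, so Lemma 5 gives this derivative too.

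Let $0<h\le1$, and let $(\psi,\eta)$ and $(\psi^h,\eta^h)$ be the solutions from part 1 on $[0,t]$ and $[0,t+h]$. By (P3), (12) and the mean value theorem,
$$\begin{aligned}I(t+h,g)-I(t,g)&=J_t(\eta^h(t))-J_t(\gamma(t))-\int_t^{t+h}H(\psi^h,\eta^h)\,ds\\&=\langle\bar\psi^h,\eta^h(t)-\gamma(t)\rangle-\int_t^{t+h}H(\psi^h,\eta^h)\,ds.\end{aligned}$$
Here $\bar\psi^h$ is the forward component at time $t$ for some terminal datum on the segment from $\gamma(t)$ to $\eta^h(t)$.

Put $q^h=Q_{\psi^h}(\eta^h,\eta^h)$. The difference $\zeta=\eta^h-\gamma$ satisfies $-D\zeta=q^h-\phi\zeta$ and $\zeta(t+h)=0$. So, in $X_{\beta-1}$, we have $\zeta=O(h)$ on $[t,t+h]$ and
$$\zeta(t)=\int_t^{t+h}S_{t-s}q^h(s)\,ds+O(h^2).$$
Consequently
$$\frac{I(t+h,g)-I(t,g)}h=\int_0^1\Big(\langle S_{\theta h}\bar\psi^h,q^h\rangle-H(\psi^h,\eta^h)\Big)\Big|_{s=t+\theta h}\,d\theta+O(h).\tag{14}$$
The right side is uniformly bounded, so $I$ is Lipschitz in $t$.

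Let $h\downarrow0$. Then $\eta^h(t)\to\gamma(t)$ pointwise, so (P2) shows that $\bar\psi^h$ and $\psi^h(t)$ tend pointwise to $\psi(t)$. During $[t,t+h]$, the functions $\psi^h$ and $\eta^h$ change by $O(h)$ along characteristics. Since $S$ is a strongly continuous unitary group on $L^2$, for each $\theta$ we get
$$S_{\theta h}\bar\psi^h\to\psi(t),\qquad\psi^h(t+\theta h)\to\psi(t),\qquad\eta^h(t+\theta h)\to\gamma(t)$$
in $L^2$, with all functions bounded in $X_\beta$.

The form (4) is continuous under such convergence: pass to almost everywhere convergent subsequences, and use dominated convergence with the majorant from Lemma 1. By (7), the right side of (14) therefore tends to
$$2H(\psi(t),\gamma(t))-H(\psi(t),\gamma(t))=H(\psi(t),\gamma(t)).$$
A Lipschitz function is the integral of its right derivative, and $I(0,g)=\langle\psi_0,\gamma(0)\rangle-1=\int(e^{g(0)}-1)f^0$. Together with (13), this proves (1), and hence part 2.

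### Boundedness and the long-time limit

By (8) and (7), $\langle\psi(s),\eta(s)\rangle$ is constant in $s$. Since $G\gamma(t)=Me^{g(t)}$, formula (12) becomes
$$I(t,g)-I_\infty(g(t))=\langle u(t),\gamma(t)\rangle-\int_0^tH(\psi,\eta)\,ds.$$
In (6) we have $[\psi,\psi]=[2G+u,u]$ and $[\eta,\eta]=[2G+w,w]$. So $|H(\psi,\eta)|\le C\|u\|_\beta\|w\|_\beta$ at each time, and (11) gives
$$|I(t,g)-I_\infty(g(t))|\le C\Big(m_+(t)+\int_0^tm_+m_-\,ds\Big)\le Cm_+(t).$$
As $I_\infty(g(t))=\langle G,\gamma(t)\rangle-1$ is uniformly bounded, this proves both estimates in part 3. In particular, under (A), $I(t,g)\to I_\infty(\hat g)$ as $t\to\infty$ with the terminal value $g(t)=\hat g$ held fixed.

Finally, if $\xi=Be^{\hat g}\in X_\beta$, then $\partial I_\infty/\partial\hat g=Me^{\hat g}=G\xi$, and
$$\mathcal H(G\xi,\hat g)=H(G,\xi)=0,$$
because $[G,G]=0$. So $I_\infty$ is a stationary solution, and the theorem is proved. ∎

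**Remark.** In case (A), the proof applies unchanged to the weights $m_+(s)=e^{-\lambda s/2}(1+s)^{-\sigma}$ and $m_-(s)=m_+(t-s)$, which also satisfy (11). Thus, after decreasing $c$, the relaxation of $\psi$ and $\eta$ and the convergence of $I$ are exponentially fast.

## References

[BGSS] T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella, *Statistical dynamics of a hard sphere gas: fluctuating Boltzmann equation and large deviations*, Ann. of Math. 198 (2023), 1047–1201.

[Gr] H. Grad, *Asymptotic theory of the Boltzmann equation, II*, in Rarefied Gas Dynamics, Vol. I, Academic Press, 1963, 26–59.

[Gu] Y. Guo, *Decay and continuity of the Boltzmann equation in bounded domains*, Arch. Ration. Mech. Anal. 197 (2010), 713–809.

[Q] C. Qi, *Global solution of a functional Hamilton–Jacobi equation associated with a hard sphere gas*, arXiv:2409.02805 (2024).

[U] S. Ukai, *On the existence of global solutions of mixed problem for non-linear Boltzmann equation*, Proc. Japan Acad. 50 (1974), 179–184.

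[V] I. Vidav, *Spectra of perturbed semigroups with applications to transport theory*, J. Math. Anal. Appl. 30 (1970), 264–279.
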